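# Cyclic sieving and Langlands duality beyond the McKay correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Through the McKay correspondence, the sieving theorem of Kim, Oh and Oh on dominant maximal weights is a statement about homomorphisms from a finite subgroup of SU(2) to U(ℓ). Jin and Wang recently extended it from U(ℓ) to all compact connected Lie groups, as a Langlands duality. We remove the restriction to subgroups of SU(2). Sieving holds for every finite group that avoids three explicit families of subgroups. The duality for all compact connected Lie groups holds under the same condition, except possibly for one nonsolvable family. This classifies the finite solvable groups all of whose subgroups satisfy the duality, and it covers the fundamental groups of all spherical 3-manifolds.

## 1. Introduction

Let Γ be a finite group, and let G be a compact connected Lie group with Langlands dual G^∨. Put

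ψ(Γ,G) = Hom(Γ,G)/G, N(Γ,G) = |ψ(Γ,G)|, A = Hom(Γ,U(1)).

We say that Γ **sieves** if there is an isomorphism A → Γ^ab, χ ↦ g_χ, such that for all ℓ and χ

$$\#\{\rho\in\psi(\Gamma,U(\ell)):\chi\otimes\rho\cong\rho\}=\sum_{\rho\in\psi(\Gamma,U(\ell))}\det\rho(g_\chi).\tag{1}$$

We say that Γ **satisfies duality** if N(Γ,G) = N(Γ,G^∨) for every G.

### Known results

Kim, Oh and Oh [KOO] proved a (bi)cyclic sieving phenomenon on the level ℓ dominant weights of an affine Kac–Moody algebra. Their statistic is the class of a weight modulo the root lattice. The class of Λ is in bijection with the dominant maximal weights of V(Λ).

In types A, D, E, let Γ ⊂ SU(2) be the McKay group. The level ℓ weights are then the elements of ψ(Γ,U(ℓ)), and the statistic is the determinant (see [KT, §3]). So their theorem, with the action realized by tensoring, says that *finite subgroups of SU(2) sieve*.

In the other affine types their group has order at most 2. It pairs each node of odd statistic with a node of even statistic and the same comark a. The generating functions then agree because (1−t^a)(1+t^a) = 1−t^{2a}.

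For Γ ⊂ SU(2), averaging (1) over χ gives N(Γ,PU(ℓ)) = N(Γ,SU(ℓ)). Djoković [Dj] had proved the corresponding equality for cyclic Γ and all semisimple G. Kojima and Tachikawa [KT] conjectured it for all Γ ⊂ SU(2) and all simple G, and proved several classical cases. The strongest result I know is the following.

**Theorem (Jin–Wang [JW, Theorem 1.3]).** Every finite subgroup of SU(2) satisfies duality.

They also prove graded and centrally twisted refinements for these groups. All of these results concern subgroups of SU(2).

### New results

Call Γ **admissible** if it has no subgroup of any of the following forms:

- C_p × C_p, with p prime;
- the dihedral group of order 2p, with p an odd prime;
- Q(2^n,p,1) = C_p ⋊ Q_{2^n}, with p an odd prime and n ≥ 4, where the generalized quaternion group Q_{2^n} acts with kernel Q_{2^{n−1}}.

These are classical obstructions to acting freely on S³; see [Mi, Lee].

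For an odd prime q, let TL₂(q) ⊂ SL₂(q²) be generated by SL₂(q) and diag(z,z⁻¹), where z² generates F_q^×. The group TL₂(3) is binary octahedral.

**Theorem A.** For a finite group Γ the following are equivalent.

(a) Γ is admissible.

(b) Γ has no subgroup C_p × C_p, and every subgroup of Γ sieves.

(c) N(Γ₁,SU(ℓ)) = N(Γ₁,PU(ℓ)) for every subgroup Γ₁ and every ℓ.

**Theorem B.** Let Γ be admissible, with no direct factor TL₂(q) for q ≥ 5. Then Γ satisfies duality. Moreover, there is a single isomorphism A → Γ^ab, χ ↦ g_χ, with the following property. For every G and every central cocharacter λ of G, viewed also as a character of G^∨,

$$\#\{\rho\in\psi(\Gamma,G):(\lambda\circ\chi)\rho=\rho\}=\sum_{\sigma\in\psi(\Gamma,G^\vee)}\lambda(\sigma(g_\chi)).\tag{2}$$

Equation (1) is the case G = U(ℓ) with λ the inclusion of the scalars.

**Corollary C.** A finite solvable group is admissible if and only if all its subgroups satisfy duality. Duality and (2) hold for:

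- every finite group acting freely and orthogonally on S³;
- every group of odd order with cyclic Sylow subgroups;
- SL₂(q) for every odd prime q.

I do not prove duality for TL₂(q) with q ≥ 5. The proof shows that these groups are the only obstacle to removing "solvable" from Corollary C. The Jin–Wang theorem is used only for the binary octahedral group, and Theorem A does not depend on it.

The proof passes from G to G^∨ one prime at a time. At the prime 2 it counts homomorphisms as the dimension of a space of anti-invariant functions, which a finite Fourier transform preserves. The use of Pontryagin duality goes back to [Dj]. Adapted tori are used for binary dihedral groups in [JW]. The base points in §4.4 are modelled on the χ-data of Langlands and Shelstad [LS].

## 2. Preliminaries

### 2.1. Admissible groups

Suppose Γ has no subgroup C_p × C_p. Its Sylow subgroups are then cyclic or generalized quaternion. Hence H²(Γ,U(1)) = 0, and Γ^ab is either cyclic or C₂² × C_d with d odd.

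Let K be the largest normal subgroup of odd order, and let Q be a Sylow 2-subgroup. The groups [K,K] and K^ab are cyclic of coprime orders. By the Zassenhaus–Suzuki classification [Wa], Γ/K is isomorphic to Q, SL₂(q) or TL₂(q), with q an odd prime.

Write Q = ⟨x⟩ if Q is cyclic. Otherwise write

Q = ⟨x,y | x^m = y², yxy⁻¹ = x⁻¹⟩, |Q| = 4m.

Let c be the involution of Q, with c = 1 if Q = 1.

**Lemma 1.** An admissible group has one of the following types.

(I) Γ = C ⋊ (B × Q), with C and B cyclic of odd order and K = CB. The element c centralizes K. If Q is quaternion with m ≥ 4, so does x.

(II) Γ/K ≅ SL₂(q), and Γ/C_Γ(K) has odd order.

(III) Γ = K × TL₂(q), with factors of coprime orders.

*Proof.* Suppose Γ = K ⋊ Q. By coprime action, [K,K] has a Q-stable cyclic complement B₀ in K, and B₀ = B × [B₀,Q] with B = C_{B₀}(Q). Since Aut([K,K]) is abelian, [B₀,Q] centralizes [K,K]. So C = [K,K] × [B₀,Q] is cyclic and normal. If c acted nontrivially on C, we would get a forbidden dihedral subgroup. If m ≥ 4 and x acted nontrivially, we would get Q(4m,p,1). This gives (I).

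In general, Γ acts on [K,K] and K^ab through Γ^ab. So Q₀ = Q ∩ [Γ,Γ] centralizes both, and hence centralizes K by coprimality. If Γ/K ≅ SL₂(q), then Q₀ = Q, which gives (II).

If Γ/K ≅ TL₂(q), then m ≥ 4 and Q = ⟨Q₀,x⟩. Applying (I) to KQ shows that Q centralizes K. So does the normal closure L of Q, and LK = Γ. The group L ∩ K is central in L. It lies in [L,L], because L^ab is a 2-group. Since TL₂(q) has trivial Schur multiplier, L ∩ K = 1. The orders are coprime because there is no subgroup C_p × C_p. ∎

From here through §6, Γ is admissible. If Z ⊂ G is central of order prime to |Γ^ab|, then H¹(Γ,Z) = H²(Γ,Z) = 0. Therefore

$$\psi(\Gamma,G)\cong\psi(\Gamma,G/Z).\tag{3}$$

We also use Tate duality with periodicity [Br, VI.7, VI.9]. Let P be a cyclic or generalized quaternion p-group, and let L, L′ be dual Z_(p)[P]-lattices. Then the cup product

$$H^2(P,L)\times H^2(P,L')\to H^4(P,\mathbb Z_{(p)})\cong\mathbb Z/|P|\tag{4}$$

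is a perfect pairing.

### 2.2. Adapted Cartan subalgebras

Root spaces are always taken in the complexification. We use the following standard fact (cf. [Kac, Lemma 8.1]).

**(F)** If σ is a finite-order automorphism of a compact Lie algebra 𝔥, then the centralizer in 𝔥 of a Cartan subalgebra of 𝔥^σ is a Cartan subalgebra of 𝔥.

Let a finite group R act on 𝔥 and preserve a Cartan subalgebra 𝔰. The root decomposition and (F) give the following criterion.

**(R)** 𝔰^R is a Cartan subalgebra of 𝔥^R if and only if, for every root β vanishing on 𝔰^R, the stabilizer R_β acts nontrivially on 𝔥_β. For cyclic R, this holds if and only if no root vanishes on 𝔰^R.

Let Γ₀ ⊂ … ⊂ Γ_r = Γ be normal subgroups with cyclic successive quotients, and let ρ: Γ → G. Call a Γ-stable Cartan subalgebra 𝔰 of 𝔤^{Γ₀} **adapted** if 𝔰^{Γ_i} is a Cartan subalgebra of 𝔤^{Γ_i} for all i.

**Lemma 2.** Adapted subalgebras exist, and they are all conjugate under C_G(ρ).

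*Proof.* Choose a Cartan subalgebra 𝔰_r of 𝔤^Γ, and let 𝔰_{i−1} be the centralizer of 𝔰_i in 𝔤^{Γ_{i−1}}. By (F), 𝔰₀ is adapted, and every adapted subalgebra arises in this way. The choices of 𝔰_r are conjugate. ∎

**Lemma 3.** Let a finite solvable group R act on a compact connected Lie group H. Every z ∈ H^R of finite order prime to |R| lies in the identity component (H^R)°.

*Proof.* By induction we may assume R is cyclic. Replace H by C_H(z)°, which contains z in its centre. By (F), R stabilizes a maximal torus T, and z ∈ T. The element z^{|R|} lies in the image of the norm map T → T^R, which is connected. ∎

### 2.3. Reduction to one prime

Factors of type G₂ are self-dual direct factors, so we discard them. Let Y and X be the cocharacter and character lattices of G. Let Φ be its root system and W its Weyl group.

Choose a W-invariant positive definite rational form on V = Y ⊗ ℚ for which the shortest coroots of each simple factor have squared length 2. Use it to identify V with V*. Then X ⊂ V, and each root α equals α^∨ or α^∨/2.

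Call G and G′ **p-dual** if:

- their cocharacter lattices Y, Y′ ⊂ V agree at all primes other than p and are dual at p;
- the coroots of G′ are the α^∨ if p is odd, and the α if p = 2.

The lattices X and Y differ at finitely many primes. Replace Y_(p) by X_(p) at the odd ones, one at a time. Each step gives a root datum, because for odd p both X_(p) and Y_(p) contain all α and α^∨. A last step at p = 2 reaches G^∨. So duality follows once we show that

$$N(\Gamma,G)=N(\Gamma,G')\quad\text{for all $p$-dual pairs }G,G'.\tag{5}$$

## 3. Odd primes

Let p be odd. The group G̃ with lattice Y ∩ Y′ covers G and G′, with p-groups as kernels. If p ∤ |Γ^ab|, then (5) follows from (3).

Otherwise Burnside's transfer theorem gives Γ = J ⋊ P, with P a cyclic p-group and p ∤ |J|. By (3), the sets ψ(J,G̃), ψ(J,G) and ψ(J,G′) coincide. Fix κ: J → G̃. We compare the numbers of classes extending κ.

Conjugate κ so that a Cartan subalgebra 𝔰 of 𝔤^J lies in V ⊗ ℝ. Let S ⊂ G be its torus, and put M = C_G(S). Then J has no nonzero fixed vector in Lie(M_der), and S = Z(M)°.

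**Claim.** The centre of the simply connected cover of M_der has order prime to p.

Only factors of type A_{n−1} with p | n, or E₆ with p = 3, could violate this. In the first case J has an irreducible projective representation of degree n. Then n divides |J|, a contradiction. In the second case 3 ∤ |J|, so J is solvable by Lemma 1. It acts on the simply connected group E₆ with a finite fixed group containing the centre C₃. This contradicts Lemma 3, and the claim follows.

So the Cartan matrix of M is invertible over Z_(p), and there is an orthogonal decomposition

Y_(p) = (Y ∩ 𝔰)_(p) ⊕ Z_(p)Φ_M^∨.

The same holds for Y′ and for Y ∩ Y′. Hence Y ∩ 𝔰 and Y′ ∩ 𝔰 are dual at p. Also, the kernels of both covers lie in the subtorus of G̃ with Lie algebra 𝔰.

Put

𝒩 = {(n,g) ∈ N_G(S) × P : nκ(j)n⁻¹ = κ(gjg⁻¹) for all j ∈ J}.

The group J has no nontrivial homomorphism to the kernels of the covers. So the finite group 𝒲 = 𝒩/S, its action on 𝔰, and its map to P are the same for G̃, G and G′. Let 𝒲₁ be the kernel of 𝒲 → P.

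Apply Lemma 2 and (R) to the chain J ⊂ Γ. The number of classes extending κ is

$$\sum_{\varphi}\#\Big(\big(\{\text{lifts of }\varphi\text{ to }\mathcal N\}/S\big)\big/\,C_{\mathcal W_1}(\varphi)\Big).\tag{6}$$

Here φ runs, up to 𝒲₁-conjugacy, over the homomorphic sections P → 𝒲 such that no root of 𝔤^J vanishes on 𝔰^P.

Next we bound the order of the extension class of 𝒩 in H²(𝒲,S). The group N_G(S)/M is isomorphic to the subgroup of W preserving 𝔰 and a fixed positive system of M. The Tits lifts [Ti] of its elements multiply correctly up to 2-torsion in the maximal torus. So the class of the extension N_G(S)/M_der of N_G(S)/M by M/M_der is killed by 2.

The pullback of this class to 𝒲 is the pushout of the class of 𝒩 along S → M/M_der. By the claim, this isogeny has degree prime to p. Thus the class of 𝒩 is killed by an integer d prime to p, and

𝒩/S[d] ≅ (S/S[d]) ⋊ 𝒲.

Dividing by S[d] does not change the S-classes of lifts of φ, since P is a p-group. These classes are therefore identified with H¹(P,S) = H²(P, Y ∩ 𝔰), equivariantly for C_{𝒲₁}(φ).

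By (4), the corresponding group for G′ is the Pontryagin dual of this one. A finite group has equally many orbits on a finite abelian group and on its dual. So (6) is the same for G and G′, which proves (5) for odd p.

## 4. The prime 2: groups of type (I)

Let G and G′ be 2-dual, and let Γ = C ⋊ (B × Q). Let T be the maximal torus of G, with Lie algebra 𝔱. Primes on symbols refer to G′.

### 4.1. Separating the odd part

Use the chain 1 ⊂ C ⊂ K ⊂ K⟨x⟩ ⊂ Γ. Call ρ: Γ → N_G(T) adapted if 𝔱 is adapted to it. By Lemma 2, N(Γ,G) counts adapted homomorphisms up to N_G(T)-conjugacy.

Let T₂ and T_odd be the 2-power and odd torsion subgroups of T. Let N₂ be generated by T₂ and the Tits lifts n_δ of the simple reflections. The quotient of T by its torsion subgroup is uniquely divisible. So, in studying T-classes of homomorphisms, we may replace N_G(T) by T_odd ⋊ N₂.

The quotient T_odd ⋊ W of this group is the same for G and G′. Call a T_odd-class o of homomorphisms Γ → T_odd ⋊ W a **shadow**. Let W_o ⊂ W be its stabilizer, and let 𝓕_o be the set of T-classes with shadow o. This set is empty or a torsor under

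E = H¹(Γ,T₂).

It suffices to show that W_o has equally many orbits of adapted classes in 𝓕_o and in 𝓕′_o.

For α ∈ Φ, let θ_α be the character of Γ_α on 𝔤_α. Tits lifts permute a Chevalley basis up to sign, so θ_α|K_α depends only on o. Passing to G′ does not affect whether it is trivial on a given subgroup, since α′ and α differ by a power of 2. By (R), adaptedness at C and K depends only on o and is the same for G and G′. Assume that it holds.

Then C acts trivially on 𝔱, because 𝔤^C has full rank. Put

𝔰 = 𝔱^K, 𝔥 = 𝔤^K, H = C_G(ρ(K))°, Φ₀ = {α : θ_α|K_α = 1}.

By (R), no root of 𝔤^C vanishes on 𝔰. Restriction to 𝔰 identifies Φ₀/B with the root system Σ of 𝔥.

The roots in a B-orbit in Φ₀ are mutually orthogonal. Indeed, the difference of two of them vanishes on 𝔰, so it is not a root, and their inner product is at most 0. The sum of ⟨α,α₁^∨⟩ over all α₁ in the orbit of α is positive. It equals 2 plus twice a sum of nonpositive integers, as one sees by pairing bα with b⁻¹α. So those integers vanish.

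If the orbit above β ∈ Σ has size k_β, then β is its average and β^∨ is the sum of its coroots. Thus k_β is odd and

$$\beta'^{\vee}=k_\beta\,\beta,\qquad \beta^\vee=k_\beta\,\beta'.\tag{7}$$

### 4.2. The remaining conditions

Put Ψ = {β ∈ Σ : β vanishes on 𝔰^Q}. Suppose that 𝓕_o contains an adapted ρ. We claim:

(i) No root in Σ vanishes on 𝔰^x. In particular, Ψ = ∅ if Q is cyclic.

(ii) The element c acts trivially on 𝔱. If Q is quaternion with m ≥ 4, so does x.

(iii) Every β ∈ Ψ satisfies xβ = β and yβ = −β.

Statement (i) follows from (R). For (ii), the element in question maps into H, by Lemmas 1 and 3. By (i) it fixes a regular element of 𝔰, so it lies in exp 𝔰.

For (iii), put γ = −yβ. By (ii), β + xβ = γ + xγ. This vector is nonzero by (i), so it has positive inner product with β. Hence some γ₁ ∈ {γ,xγ} has (β,γ₁) > 0. Then β − γ₁ is zero or a root, and it vanishes on 𝔰^x. By (i), β = γ₁.

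Thus gβ = −β for g = y or g = xy, and g² = c. For 0 ≠ e ∈ 𝔥_β, invariance of the Killing form gives (e,ge) = (ge,ce) ≠ 0. So c acts trivially on 𝔥_β. If xβ ≠ β, then Q = Q₈ and Q_β = ⟨c⟩, contradicting (R). This proves (iii).

Conditions (i)–(iii) depend only on o and are the same for G′. We may therefore assume them.

For quaternion Q, put ξ = e^{πi/m}. Let β ∈ Ψ and ρ ∈ 𝓕_o. As above, c = x^m acts trivially on 𝔥_β. So x acts there by ξ^{2v_β(ρ)} for some v_β(ρ) ∈ ℤ/m. We have v_{−β} = −v_β, and v_{wβ}(wρ) = v_β(ρ) for w ∈ W_o. By (R),

$$\rho\text{ is adapted}\iff v_\beta(\rho)\ne0\ \text{ for all }\beta\in\Psi.\tag{8}$$

### 4.3. The pairing and the reflections

We have E = H²(Q,L), where L = (Y_(2))^K. Since |K| is odd, L and L′ are dual. So (4) gives a W_o-invariant perfect pairing ⟨ , ⟩: E × E′ → U(1).

For quaternion Q, let sgn be the character with kernel ⟨x⟩. The group H²(Q,ℤ_sgn) = H¹(Q,U(1)_sgn) is cyclic of order m. It is generated by the cocycle u with u(x) = ξ² and u(y) = 1. By (4), ω = ⟨u,u⟩ is a primitive m-th root of unity.

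For β ∈ Ψ, define ι_β = β^∨_*(u) ∈ E, and define π_β: E → ℤ/m by β_*(e) = π_β(e)u. Then π_β(ι_β) = 2 and v_β(ρ+e) = v_β(ρ) + π_β(e). Put ω_β = ω^{k_β}, which is again primitive. By (7) and naturality of the cup product,

$$\langle e,\iota'_\beta\rangle=\omega_\beta^{\pi_\beta(e)},\qquad\langle\iota_\beta,e'\rangle=\omega_\beta^{\pi'_\beta(e')}.\tag{9}$$

Choose representatives of 𝓕_o that agree on K. The element ρ(y) acts on the rank-one subgroup of H attached to β and inverts its torus. It therefore acts as conjugation by a representative n of the reflection in β. This n commutes with ρ(K) and ρ(y). It normalizes T, because 𝔱 is the centralizer of 𝔰 in 𝔤^C.

The element ρ(x) acts on the same subgroup as conjugation by β^∨(ξ^{v_β(ρ)}). Hence

nρ(x)n⁻¹ = β^∨(ξ^{−2v_β(ρ)}) ρ(x).

The image r_β of n in W is independent of ρ and acts on 𝔰 as the reflection in β. The last equation shows that r_β ∈ W_o and

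$$r_\beta\rho=\rho-v_\beta(\rho)\,\iota_\beta.\tag{10}$$

Fix a positive system Ψ⁺, and let Ω be its stabilizer in W_o. Then W_o is generated by Ω and the r_β with β simple.

### 4.4. Base points

**Lemma 4.** There is an Ω-fixed ρ₀ ∈ 𝓕_o with v_β(ρ₀) = 1 for every simple β ∈ Ψ⁺. The same holds for G′.

*Proof.* **Step 1: a monomial model.** Let 𝕍 have basis e_γ (γ ∈ Φ), with the symplectic form pairing e_γ with e_{−γ} to 1 for γ > 0. Let 𝕄 be the group of symplectic maps that, for some w ∈ W, send each e_γ to a 2-power root of unity times e_{wγ}. Let 𝔻 be its diagonal subgroup.

For a simple root δ, define a_δ ∈ 𝕄 by a_δe_{−δ} = −e_δ, and a_δe_γ = e_{s_δγ} for γ ≠ −δ. The product of the a_δ along a reduced word for w sends e_γ to ±e_{wγ}, with a minus sign exactly when γ < 0 < wγ. So the a_δ satisfy the braid relations. Also a_δ² is −1 on e_{±δ} and fixes the other basis vectors.

The n_δ satisfy the braid relations and n_δ² = δ^∨(−1) [Ti]. Hence there is a homomorphism j: 𝕄 → N₂ with

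j(a_δ) = n_δ, j(d) = ∏_{γ>0} γ^∨(d_γ) for d ∈ 𝔻.

Fix α ∈ Φ, and let 𝕍_k be spanned by the e_γ with ⟨α,γ^∨⟩ = k. We claim that if g ∈ 𝕄 fixes α, then

$$j(g)\ \text{acts on }\mathfrak g_\alpha\text{ by }\prod_{k>0}\det(g\,|\,\mathbb V_k)^k.\tag{11}$$

Both sides are characters of the stabilizer of α, and they agree on 𝔻. After conjugating we may assume α is dominant. It then suffices to treat g = a_δ with δ orthogonal to α.

In that case the right side is the sign of the permutation s_δ of the roots γ with ⟨α,γ^∨⟩ positive and odd. The involution −s_α acts freely on this set. It pairs off the transpositions of s_δ, except those lying in the span of α and δ. There is one such transposition if α and δ are short roots of a B₂, and none otherwise. In the first case 𝔤_α is the zero weight space of a three-dimensional module for the SL₂ of δ, so n_δ acts by −1. In the second case it is a trivial module. This proves (11).

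**Step 2: the base point.** The homomorphism φ: Γ → W underlying o factors through B × Q. Its lifts η: B × Q → 𝕄, up to 𝔻-conjugacy, correspond to (B × Q)-equivariant families of characters χ_γ of Q_γ such that

χ_{−γ} = χ_γ⁻¹, and χ_γ(g²) = −1 whenever g ∈ Q and gγ = −γ.

Here χ_γ is the action on e_γ. Indeed, a lift is induced from monomial actions of determinant one on the planes ℂe_γ + ℂe_{−γ}, one plane for each orbit. The displayed conditions describe those actions.

Choose χ_γ as follows.

- If −γ ∉ Qγ, take χ_γ = 1.
- If −γ ∈ Qγ and the stabilizer of {±γ} in Q is cyclic, take the character of order two. It exists because c ∈ Q_γ.
- Otherwise, by (ii), Qγ = {±γ} and Q_γ is cyclic of order 2m. Fix a faithful character of each such cyclic subgroup, using x ↦ ξ on ⟨x⟩. Take χ_γ to be its ε(γ)-th power, where ε is a B-invariant sign with ε(−γ) = −ε(γ).

In the last case we specify ε. If γ ∈ Φ₀, then γ|𝔰 ∈ Ψ, and we let ε(γ) be its sign relative to Ψ⁺. Outside Φ₀ we choose ε invariant under both B and W_o.

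To see that this is possible, suppose bwγ = −γ with b ∈ B and w ∈ W_o. Then w^{|B|}γ = −γ. So the odd-order character θ_γ|K_γ equals its inverse, and γ ∈ Φ₀.

Represent o by g ↦ (τ(g),φ(g)), and put ρ₀(g) = τ(g) j(η(g)). The family (χ_γ) is Ω-invariant, so Ω fixes ρ₀ ∈ 𝓕_o.

**Step 3: the values v_β(ρ₀).** Let α ∈ Φ₀ lie above β ∈ Ψ. Since B has odd order and commutes with Q, (iii) gives xα = α and yα = −α. Also x acts on 𝔥_β by θ_α(x). We compute this value by (11).

Consider the roots γ with k = ⟨α,γ^∨⟩ > 0. A two-element orbit {γ,xγ} contributes (−χ_γ(c))^k. If −γ ∈ Qγ, this is 1. Otherwise −y carries the orbit to a different orbit with the same k, and the two contributions (−1)^k cancel. An x-fixed root with −γ ∉ Qγ contributes 1.

Hence θ_α(x) = ξ^{⟨α,ν⟩}, where ν is the sum of the γ^∨ with xγ = γ, yγ = −γ and ε(γ) = 1.

The vector ν lies in 𝔰. By the choice of ε, it is the sum of the positive coroots of Ψ and a W_o-invariant vector. The latter is fixed by r_β, so it is orthogonal to β. For simple β this gives ⟨α,ν⟩ = ⟨β,ν⟩ = 2, that is, v_β(ρ₀) = 1. The same proof applies to G′. ∎

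### 4.5. The Fourier transform

Let 𝒜^± be the space of Ω-invariant functions f: 𝓕_o → ℂ such that

f(r_βρ) = −ω_β^{∓v_β(ρ)} f(ρ) for all simple β.

Such a function vanishes at every non-adapted ρ. Indeed, by (8), a product of simple reflections carries ρ to a point where v_β = 0 for a simple β. By (10), f = −f at that point.

The Weyl denominator

$$D^\pm(\rho)=\prod_{\beta\in\Psi^+}\big(1-\omega_\beta^{\pm v_\beta(\rho)}\big)$$

belongs to 𝒜^± and is nonzero at every adapted ρ. Division by D^± therefore identifies 𝒜^± with the W_o-invariant functions on the adapted classes. So, for either sign, dim 𝒜^± is the number of adapted orbits.

For f ∈ 𝒜⁺, define

$$\hat f(\rho'_0+e')=\sum_{e\in E}f(\rho_0+e)\,\langle e,e'\rangle .$$

By Lemma 4, this function is Ω-invariant. Fix a simple β and put a = π_β(e)+1 and b = π′_β(e′)+1. By (10) and Lemma 4, the reflections act by e ↦ e − aι_β and e′ ↦ e′ − bι′_β. By (9),

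$$\langle e-a\iota_\beta,\ e'-b\iota'_\beta\rangle=\langle e,e'\rangle\,\omega_\beta^{-b(a-1)-a(b-1)+2ab}=\langle e,e'\rangle\,\omega_\beta^{a+b}.$$

The reflection multiplies f(ρ₀+e) by −ω_β^{−a}. Changing the summation variable thus gives

$$\hat f\big(r'_\beta(\rho'_0+e')\big)=-\omega_\beta^{\,b}\,\hat f(\rho'_0+e').$$

So the Fourier transform injects 𝒜⁺ into 𝒜′⁻. Exchanging G and G′ gives the reverse inequality between the orbit counts. This proves (5) for type (I).

## 5. The prime 2: types (II) and (III)

### Type (II)

Here Γ^ab has odd order, so by (3) isogenies of 2-power degree do not change N. Divide G and G′ by the centres of their non-simply-laced factors. These factors then split off, and the remaining groups have a common cover of 2-power degree. Since F₄ is self-dual, it remains to prove

N(Γ,SO(2n+1)) = N(Γ,Sp(n)).

Let 𝓡 and 𝓢 be the lists of degrees of the orthogonal and of the symplectic irreducible representations. Let F(t) = ∏(1−t^{2d})⁻¹, taken over the degrees of all irreducible representations up to duality. Then

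$$\sum_kN(\Gamma,O(k))t^k=F(t)\prod_{d\in\mathcal R}(1+t^d),\qquad\sum_nN(\Gamma,Sp(n))t^{2n}=F(t)\prod_{d\in\mathcal S}(1+t^d).$$

The group Γ has no subgroup of index two, so N(Γ,O(2n+1)) = N(Γ,SO(2n+1)). We must therefore show that the odd part of ∏_𝓡(1+t^d) is t∏_𝓢(1+t^d).

By Lemma 1, every Γ-orbit on Irr(K) has odd size. The orbit below a self-dual irreducible representation thus contains a real character. That character is trivial, because |K| is odd. So 𝓡 and 𝓢 are the lists for SL₂(q).

A self-dual irreducible representation of SL₂(q) is orthogonal exactly when −1 acts trivially [Go]. Read the degrees from the character table [FH, §5.2], and delete the even degrees common to both lists. What remains is:

| | 𝓡 | 𝓢 |
|---|---|---|
| q ≡ 3 mod 4 | 1, q | q−1 |
| q ≡ 1 mod 4, a = (q+1)/2 | 1, 2a−1, a, a | 2a, a−1, a−1 |

The odd parts are t(1+t^{q−1}) and t(1+t^{2a})(1+t^{a−1})², as required.

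### Type (III)

Put Δ = TL₂(q). We prove (5) for K × Δ **assuming that Δ satisfies duality**. For q = 3 the assumption is part of the Jin–Wang theorem.

**Counting lifts.** Let H be compact and connected, with centre Z and adjoint group H̄. Since Δ^ab = C₂ and Δ has trivial Schur multiplier,

H¹(Δ,Z) = Z[2], H²(Δ,Z) = Z/2Z.

A homomorphism ρ̄: Δ → H̄ lifts to H exactly when its obstruction in Z/2Z vanishes. The classes above it then form a torsor under Z[2]/∂(C_H̄(ρ̄)), where ∂ is the commutator map.

Both the obstruction and ∂ come from the centre Z_sc of the simply connected cover of H̄. So N(Δ,H) depends only on H̄ and the maps

$$Z_{sc}[2]\to Z[2],\qquad Z_{sc}/2Z_{sc}\to Z/2Z.\tag{12}$$

**Fixed classes.** Let θ be a pinned automorphism of H of order prime to 6, and put H_θ = (H^θ)°. We claim that

$$|\psi(\Delta,H)^\theta|=N(\Delta,H_\theta).\tag{13}$$

A power of θ that stabilizes a simple factor acts trivially on it. So H̄^θ is a product of diagonals, it is the adjoint group of H_θ, and ψ(Δ,H̄)^θ = ψ(Δ,H̄^θ).

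By Lemma 3, Z(H_θ) and Z^θ have the same 2-power torsion. Taking θ-invariants is exact on abelian 2-groups. So ρ̄: Δ → H̄^θ lifts to H if and only if it lifts to H_θ.

In that case put R = C_H̄(ρ̄). The fibres over ρ̄ on the two sides of (13) are Z[2]^θ/∂(R)^θ and Z[2]^θ/∂(R^θ). The group R is a product over the simple factors. Taking norms of elements of single factors gives ∂(R)^θ = ∂(R^θ), which proves (13).

**Conclusion.** Apply §4.1 to K, which has type (I) with Q = 1. Each 𝓕_o is a single point, so shadows match the classes κ ∈ ψ(K,G) with the classes κ′ ∈ ψ(K,G′).

Put H = C_G(κ)°. By Lemma 3, every prime dividing |C_G(κ)/H| divides |K|. Hence every homomorphism Δ → C_G(κ) lands in H.

The outer action of C_G(κ) on H is given by the image Θ in GL(𝔰) of the stabilizer in W_o of a positive system of Σ. The group Θ is the same for G′, and its order is prime to 6. By Burnside's lemma and (13), the number of classes above κ is

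|Θ|⁻¹ Σ_{θ∈Θ} N(Δ,H_θ).

The cocharacter lattices Y ∩ 𝔰^θ and Y′ ∩ 𝔰^θ of H_θ and H′_θ are dual at 2. As in (7), the coroots of H′_θ are the roots of H_θ multiplied by odd integers, namely products of orbit sizes. These integers are constant on each simple factor, because a group of order prime to 6 acts trivially on a connected Dynkin diagram.

Thus H′_θ and (H_θ)^∨ have the same adjoint group and the same 2-power torsion in their centres. On 2-power torsion, their maps Z_sc → Z differ only by an odd scalar on each simple factor. This does not affect (12). Therefore

N(Δ,H′_θ) = N(Δ,(H_θ)^∨) = N(Δ,H_θ).

This proves (5), and completes the proof of duality in Theorem B.

## 6. Duality implies sieving

Let Γ be admissible and satisfy duality. Write f_χ(G,λ) for the left side of (2). For g ∈ Γ^ab, put

h_g(G,λ) = Σ_{σ∈ψ(Γ,G^∨)} λ(σ(g)).

These functions are multiplicative under direct products of pairs (G,λ).

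Suppose λ is injective. The dual of G/λ(U(1)) is then ker λ ⊂ G^∨. Since H²(Γ,U(1)) = 0, the number N(Γ,G/λ(U(1))) counts the A-orbits on ψ(Γ,G). The number N(Γ,ker λ) counts the σ with λ∘σ = 1. Duality, Burnside's lemma and orthogonality of characters give

Σ_χ f_χ = Σ_g h_g

on the semigroup of pairs with λ injective.

Each f_χ is positive at the pair (U(|A|), scalars), because χ fixes the regular representation of Γ^ab. Distinct nonzero multiplicative functions on a semigroup are linearly independent (Dedekind). So there is a bijection b: A → Γ^ab with f_χ = h_{b(χ)} on this semigroup. Multiplying an arbitrary pair by (U(|A|), scalars) and cancelling extends the equality to all pairs.

It remains to replace b by an isomorphism. The pairs (U(1), z ↦ z^k) show that b preserves orders. Replacing λ by λ^k shows that

f_χ = h_g implies f_{χ^k} = h_{g^k} for all k.

If A is cyclic, choose a generator χ and use χ^k ↦ b(χ)^k.

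Otherwise A ≅ C₂² × C_d with d odd. Then A and Γ^ab are each the union of three cyclic subgroups of order 2d. The function f_χ depends only on ⟨χ⟩, and hence h_g depends only on ⟨g⟩. So the three subgroups of A can be matched with those of Γ^ab in such a way that the functions of their generators agree. Every such matching is induced by an isomorphism. That isomorphism satisfies (2) on elements of order 2d, and therefore on all their powers. This proves Theorem B. ∎

## 7. Proofs of Theorem A and Corollary C

### Admissible groups sieve

Types (I) and (II) are covered by Theorem B. For type (III), we restate (1) degree by degree. Let a_d(χ) be the number of χ-fixed irreducible representations of degree d. Let b_d(χ) be the sum of det ρ(g_χ) over the irreducible ρ of degree d. The generating functions in ℓ of the two sides of (1) are

$$\exp\sum_{k,d\ge1}\frac{a_d(\chi^k)}{k}t^{kd}\qquad\text{and}\qquad\exp\sum_{k,d\ge1}\frac{b_d(\chi^k)}{k}t^{kd}.$$

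By induction on d, (1) is equivalent to a_d = b_d for all d.

This condition passes to direct products of groups of coprime orders. Indeed, the tensor products of irreducibles of degrees d and e contribute

b_d(χ₁^e) b_e(χ₂^d) = a_d(χ₁^e) a_e(χ₂^d) = a_d(χ₁) a_e(χ₂).

So it remains to treat Δ = TL₂(q), its nontrivial linear character χ, and g = diag(z,z⁻¹).

Conjugation by g swaps the two irreducible representations of SL₂(q) of degree (q+1)/2, and the two nontrivial ones of degree (q−1)/2. It fixes the others. By Clifford theory, Δ has two irreducibles of degree 1, two of degree q, q−2 of degree q+1, and q of degree q−1. Moreover a₁ = a_q = 0 and a_{q±1} = 1.

In odd degree, ρ and χ⊗ρ have opposite determinants at g. So b₁ = b_q = 0.

Let ρ have degree q±1, and let U be the upper unitriangular subgroup. Each nontrivial character of U occurs once in ρ. The element g permutes these q−1 lines cyclically, and g^{q−1} = −1. So its determinant on their sum is −ρ(−1).

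The U-invariants vanish in degree q−1. In degree q+1, ρ is induced from a character of U⟨g⟩, and g has mutually inverse eigenvalues on the two-dimensional space of U-invariants. In both cases, det ρ(g) = −ρ(−1).

The group Δ/{±1} = PGL₂(q) has (q−3)/2 irreducibles of degree q+1 and (q−1)/2 of degree q−1. Hence

b_{q+1} = (q−2) − (q−3) = 1, b_{q−1} = q − (q−1) = 1.

So every admissible group sieves. Subgroups of admissible groups are admissible, which gives (a) ⇒ (b).

Under (b) all subgroups have trivial Schur multiplier. Averaging (1) over χ then gives (c).

### The forbidden groups violate (c)

Let Γ = C_p × C_p, and consider SU(p) and PU(p). The classes of homomorphisms with image in a torus are the W-orbits on the dual groups (Y/pY)² and (X/pX)². So they are equinumerous. Every homomorphism to SU(p) has this form, but PU(p) also receives the irreducible Heisenberg projective representation.

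Now let Γ = C_p ⋊ Q be one of the other forbidden groups, and consider SU(2) and SO(3). The classes trivial on C_p are equinumerous, because Q is admissible. The dihedral quotient of order 2p gives a further class in SO(3).

There is no further class in SU(2). In a homomorphism nontrivial on C_p, every element inverting C_p would have an image with square −1. For the dihedral group this is impossible. For Q(4m,p,1), write the kernel of the action as ⟨x²,y⟩. Then x² and (xy)² = x^m would both map to −1, although 4 divides m.

This proves (c) ⇒ (a), and with it Theorem A. ∎

### Proof of Corollary C

The first assertion follows from Theorems A and B. Groups of odd order with cyclic Sylow subgroups are plainly admissible.

The group SL₂(q) has cyclic odd Sylow subgroups and a unique involution, and its noncentral elements have abelian centralizers. The last property excludes Q(2^n,p,1), in which C_p is noncentral and has a nonabelian centralizer. Since SL₂(q)^ab has odd order, there is no direct factor TL₂(q′).

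A finite group acting freely and orthogonally on S³ contains no C_p × C_p and no dihedral group of order 2p, and it embeds in U(2) [Wo]. Noncentral elements of U(2) have abelian centralizers, which again excludes Q(2^n,p,1). Finally, TL₂(q) does not embed in U(2) for q ≥ 5, because PGL₂(q) does not embed in SO(3). Theorem B applies in all these cases. ∎

## References

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[Dj] D. Ž. Djoković, On conjugacy classes of elements of finite order in complex semisimple Lie groups, *J. Pure Appl. Algebra* 35 (1985).

[FH] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[Go] R. Gow, Real representations of the finite orthogonal and symplectic groups of odd characteristic, *J. Algebra* 96 (1985).

[JW] B. Jin and Z. Wang, Spectral reciprocity for reductive groups, arXiv:2611.34633.

[Kac] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

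[KOO] Y.-H. Kim, S.-j. Oh and Y.-T. Oh, Cyclic sieving phenomenon on dominant maximal weights over affine Kac–Moody algebras, arXiv:1909.07010.

[KT] Y. Kojima and Y. Tachikawa, On homomorphisms from finite subgroups of SU(2) to Langlands dual pairs of groups, arXiv:2505.01253.

[Lee] R. Lee, Semicharacteristic classes, *Topology* 12 (1973).

[LS] R. P. Langlands and D. Shelstad, On the definition of transfer factors, *Math. Ann.* 278 (1987).

[Mi] J. Milnor, Groups which act on Sⁿ without fixed points, *Amer. J. Math.* 79 (1957).

[Ti] J. Tits, Normalisateurs de tores I, *J. Algebra* 4 (1966).

[Wa] C. T. C. Wall, On the structure of finite groups with periodic cohomology, in *Lie Groups: Structure, Actions, and Representations*, Progr. Math. 306, Birkhäuser, 2013.

[Wo] J. A. Wolf, *Spaces of Constant Curvature*, 6th ed., AMS Chelsea, 2011.
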